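# Sudden heating and cooling of metastable states in a mean-field spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spherical $p$-spin model when a sample equilibrated at a temperature $T'$ below the dynamical transition is brought to another temperature $T$. Numerical evidence has long indicated that it relaxes inside the TAP state from which it started, as long as this state exists. We prove this, with exponential convergence of the correlation and the response, in three regimes: small jumps and slow drifts for every $p$ and $T'$; arbitrary temperature histories in an explicit range of parameters; and arbitrary histories up to the spinodal temperature $T_{\max}$ for deep states. For deep states $T_{\max}$ is the exact dynamical threshold. Above it all memory is lost, and on both sides the time scale diverges as $|T-T_{\max}|^{-1/2}$.

&nbsp;

Spin glasses with a discontinuous transition are the standard solvable models of a glass [1]. Between their static and dynamical temperatures, $T_s$ and $T_d$, an equilibrium configuration belongs to one of many metastable states. The statics tells us how such a state deforms with temperature. It does not tell us whether the system stays in it after an abrupt change, since the energy released may be much larger than the barriers around the state. This letter addresses that dynamical question.

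We consider the spherical $p$-spin model [2], with $p\ge3$. Its Gaussian Hamiltonian has covariance $N\xi(s\cdot s'/N)$, where $\xi(x)=x^p/2$. We write $n=p-2$.

Let us recall the static picture [3,5]. The equilibrium TAP states at $T'<T_d$ have a self-overlap $q'$, which is the largest root of $p\,q^n(1-q)=2T'^2$. We set

$$\lambda=(p-1)(1-q'),\qquad \Omega=\sqrt{p(p-1)/2\lambda}. \tag{1}$$

The number $\lambda$ increases with $T'$ and tends to one at $T_d$, so small $\lambda$ means a deep state. When the state is followed to a temperature $T$, its overlap $q$ is the largest root of

$$(1-q)\,q^{n/2}=T/\Omega. \tag{2}$$

The state disappears at $T_{\max}=(2\Omega/p)(n/p)^{n/2}$, where $q=n/p$. It has $q=n/(n+1)$ at $T_1=T_d/\sqrt\lambda$, which lies between $T_d$ and $T_{\max}$.

For Langevin dynamics started from equilibrium at $T'>T_s$, the correlation and response obey, for $t\ge s\ge0$ [4,5],

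$$\begin{aligned}
\partial_t r(t,s)&=-\mu(t)r(t,s)+\int_s^t\xi''(C(t,u))\,r(t,u)\,r(u,s)\,du,\\
\partial_t C(t,s)&=-\mu(t)C(t,s)+\int_0^t\xi''(C(t,u))\,r(t,u)\,C(u,s)\,du\\
&\quad+\int_0^s\xi'(C(t,u))\,r(s,u)\,du+\xi'(C(t,0))\,C(s,0)/T',\\
\mu(t)&=T(t)+\int_0^t[C\xi''(C)+\xi'(C)](t,u)\,r(t,u)\,du+C(t,0)\,\xi'(C(t,0))/T',
\end{aligned}\tag{3}$$

with $C(t,t)=r(t,t)=1$. We allow any piecewise continuous protocol $T(t)\ge0$, and put $T(t)=T'$ for $t<0$.

Barrat, Burioni and Mézard [5] observed numerically that, at constant $T$, the solution reaches a stationary regime $(C_T,r_T)$. They checked that this regime is consistent with (3) and with the TAP state (2). Later studies of state following also rest on an asymptotic Ansatz or on numerical integration [6].

On the rigorous side, Dembo and Subag [7] proved that (3) has a unique solution, and that at constant $T>0$ it is the large-$N$ limit of the dynamics on finite time intervals (with a soft spherical constraint made hard after $N\to\infty$). They also treated the stationary case $T=T'$. Convergence from a non-stationary start was proved at high temperature, where memory is lost [8], and in some inference models without the $p\ge3$ interaction [9]. Metastability at $T=T'$ is established in [10]. To our knowledge, convergence of (3) to a TAP state had not been proved for $T\neq T'$.

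Suppose that the protocol ends at $T$, that is, equals $T$ from some time on. We say that the state is *followed* if, for some $K,\kappa>0$ and all $t\ge s\ge0$,

$$|C(t,s)-C_T(t-s)|+|r(t,s)-r_T(t-s)|+|C(s,0)-\sqrt{qq'}|\le Ke^{-\kappa s}. \tag{4}$$

We shall also use the overlap $m(t)$ with the direction of the state, defined in (8) below. It satisfies $m(0)^2=q'$ and $\sqrt{q'}\,m(t)\le C(t,0)\le m(t)/\sqrt{q'}$. We prove the following statements.

**(A)** For every $p\ge3$ and $T'<T_d$ there is $h>0$ with this property. If $T(t)\le T_1$ and $|T(t)-T(s)|\le h(1+|t-s|)$ for all real $t,s$, and the protocol ends at some $T$, then the state is followed.

**(B)** If $\lambda\le1/4$, the state is followed under every protocol with $T(t)\le T_d$ that ends at some $T$, whatever its speed and amplitude.

**(C)** There are absolute constants $\lambda_0,c,K>0$ such that, for all $p\ge3$ and $\lambda\le\lambda_0$:

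1. Every protocol with $T(t)\le T_{\max}$ keeps $m(t)^2>n/p$ forever. If it ends at $T<T_{\max}$, the state is followed.
2. After a sudden jump to any $T>T_{\max}$, $m^2$ falls to $n/(n+8)$ at a finite time $t_1$. For $t\ge s\ge t_1$ one has $m(t)^2\le e^{-T(t-t_1)/5}$ and $C(t,s)\le e^{-T(t-s)/20}$.
3. After a sudden jump with $\varepsilon=|T/T_{\max}-1|\le c$,

$$\begin{aligned}
c\sqrt\varepsilon\,e^{-K\sqrt\varepsilon\,\Omega t}&\le p\,(m(t)^2-q)\le Ke^{-c\sqrt\varepsilon\,\Omega t}&&(T<T_{\max}),\\
c/(1+\Omega t)&\le p\,(m(t)^2-q)\le K/(1+\Omega t)&&(T=T_{\max}),\\
c/\sqrt\varepsilon&\le\Omega t_1\le K/\sqrt\varepsilon&&(T>T_{\max}).
\end{aligned}$$

These are statements about (3), which makes sense for any $T'<T_d$. The physical condition $T'>T_s$ reads $q'^2/[p(1-q')]+q'+\ln(1-q')<0$, and it holds whenever $1+1/\lambda<\ln[(p-1)/\lambda]$. Thus (B) covers an interval of temperatures above $T_s$ for every $p\ge39$. Since $\lambda\le2eT'^2$, (C) covers all $T'$ between $T_s$ and an absolute constant, a range which is nonempty for large $p$.

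Our method is a dynamical counterpart of the radial and angular variables of [3]: we divide the spins by $m(t)$ and change the clock. Define

$$f(x)=\frac{\lambda n}{n+1}\Big[\Big(1+\frac xn\Big)^{n+1}-1\Big],\qquad \Theta_T(x)=\frac{nT}{\Omega}\Big(1+\frac xn\Big)^{p/2}. \tag{5}$$

For $x\ge0$ we have $\lambda\le f''\le f'\le\lambda e^x$. The new unknowns are a symmetric kernel $X(\tau,\sigma)$ and a causal kernel $R(\tau,\sigma)$, with $\tau,\sigma\in\mathbb R$. Put

$$x(\tau)=X(\tau,\tau),\qquad \theta(\tau)=\Theta_{T(t)}(x(\tau)),\qquad M=f'(X)R,$$

$$Lg(\tau)=g'(\tau)+g(\tau)+\int_{-\infty}^\tau M(\tau,\rho)\,[g(\tau)-g(\rho)]\,d\rho. \tag{6}$$

On kernels, $L$ acts on the first argument. On the diagonal of a symmetric kernel, the derivative means $\frac12\frac{d}{d\tau}g(\tau,\tau)$. The reduced equations are

$$\begin{aligned}
&LR=0\quad(\tau>\sigma),\qquad R(\sigma,\sigma)=1,\\
&LX(\tau,\sigma)=\int_{-\infty}^\sigma f(X(\tau,\rho))\,R(\sigma,\rho)\,d\rho+\theta(\tau)\,\mathbf 1_{\sigma=\tau}\quad(\tau\ge\sigma).
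\end{aligned}\tag{7}$$

The original variables are recovered through

$$m=(1+x/n)^{-1/2},\quad d\tau=\Omega m^n dt,\quad C(t,s)=m(t)m(s)\Big(1+\frac Xn\Big),\quad r(t,s)=\frac{m(t)}{m(s)}R, \tag{8}$$

with $\tau=0$ at $t=0$. We verify the equivalence with (3) below.

We begin with the stationary solutions. For $0\le\eta\le2$, let $\psi_\eta$ solve

$$\psi'(u)+\psi(u)+\int_0^u\Gamma(\psi(u-v))\,\psi'(v)\,dv=0,\qquad\psi(0)=1,\qquad\Gamma(\psi)=f(\eta\psi)/\eta, \tag{9}$$

with $\Gamma=\lambda\psi$ at $\eta=0$. Götze and Sjögren [11] proved that, when $\Gamma$ is a polynomial with nonnegative coefficients, the solution is unique and completely monotone. Its limit is the largest root in $[0,1)$ of $\Gamma(\psi)=\psi/(1-\psi)$.

Here $\Gamma'\le\lambda e^{2\psi}\le\lambda(1-\psi)^{-2}$, so the limit is zero. The convergence is uniform in $\eta$ by Dini's theorem. Hence $R_\eta=-\psi_\eta'$ is positive and decreasing, and has unit mass.

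The pair $R=R_\eta$, $X=\eta\psi_\eta$ solves (7) with $\theta=\eta$. This follows by differentiating (9) and using the identity (11) below. At temperature $T$ we therefore take $\eta=y$, the smallest root of $\Theta_T(y)=y$. This condition is (2) with $q=1/(1+y/n)$, and it gives

$$C_T(u)=q+(1-q)\,\psi_y(\Omega q^{n/2}u),\qquad r_T(u)=R_y(\Omega q^{n/2}u),\qquad Tr_T=-C_T'.$$

One has $y=1$ at $T_1$ and $y=2$ at $T_{\max}$. At $T'$ the root is $y'=n(1-q')/q'\le\lambda$.

For $\tau\le0$ we prescribe the stationary solution $\eta=y'$. For later times, Picard iteration gives a unique continuation as long as $X$ stays bounded. The norms used are the supremum for $X$ and $L^1\cap L^\infty$ for $R(\tau,\cdot)$.

The equation for $R$ has a positive Volterra kernel, so $R\ge0$. The total mass $\int R(\tau,\rho)\,d\rho$ solves $Lg=1$, and so it remains equal to one. This sum rule is what makes the reduced variables useful.

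For $\sigma\le\tau$ put $\psi(\tau,\sigma)=\int_{-\infty}^\sigma R(\tau,\rho)\,d\rho$, and extend $\psi$ by symmetry. The function $\int_\sigma^\tau R(\tau,\rho)\,d\rho$, set to zero for $\tau<\sigma$, solves $Lg=1$ for $\tau>\sigma$. Therefore

$$L\psi(\tau,\sigma)=\int_{-\infty}^\sigma M(\tau,\rho)\,[1-\psi(\sigma,\rho)]\,d\rho+\mathbf 1_{\sigma=\tau}. \tag{10}$$

For a constant $\eta\ge0$, consider $\delta_\eta=\eta\psi-X$. This is an integrated violation of the fluctuation-dissipation theorem, of the kind studied in [12]. If $X$ is replaced by $\eta\psi$, the integrand in $L\delta_\eta$ becomes $\partial_\rho\{f(\eta\psi(\tau,\rho))[1-\psi(\sigma,\rho)]\}$, whose integral vanishes. Subtracting this zero gives the exact equation

$$\begin{aligned}
L\delta_\eta(\tau,\sigma)&=\int_{-\infty}^\sigma k(\tau,\sigma,\rho)\,\delta_\eta(\tau,\rho)\,d\rho+(\eta-\theta)\,\mathbf 1_{\sigma=\tau},\\
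k&=\bar f'\,R(\sigma,\rho)-\eta\,\bar f''\,R(\tau,\rho)\,[1-\psi(\sigma,\rho)].
\end{aligned}\tag{11}$$

The bars denote averages over the segment between $X(\tau,\rho)$ and $\eta\psi(\tau,\rho)$.

For $\eta=y'$ and $\sigma\le0$, equation (11) is closed and homogeneous, and its data vanish. Gronwall's lemma gives

$$X(\tau,\sigma)=y'\psi(\tau,\sigma)\qquad(\sigma\le0,\ \tau\ge\sigma). \tag{12}$$

We can now check (8). Define $\mu$ by $\dot m=-\mu m+\int_{-\infty}^t\xi''(C)\,r\,m(u)\,du+\Omega m^{p-1}$. Substitution gives

$$(\partial_t+\mu)(mg)-\int_{-\infty}^t\xi''(C)\,r\,m(u)g(u)\,du=\Omega m^{n+1}Lg,$$

$$\xi'(C(t,u))\,r(s,u)\,du=\Omega\, m(t)^{n+1}m(s)\,[f(X)/n+1-q']\,R(\sigma,\rho)\,d\rho.$$

Thus (7) is the system (3) with two changes. The lower limits $0$ become $-\infty$, and the terms in $1/T'$ become $\Omega q'm(t)^{p-1}m(s)$, with $s=t$ in the equation for $\mu$.

By (12), $T'r(t,u)=\partial_uC(t,u)$ for $u<0$, and $C(t,-\infty)=\sqrt{q'}\,m(t)$. The integrals over $u<0$ therefore add up to

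$$\frac1{T'}\int_{-\infty}^0\partial_u\big[\xi'(C(t,u))\,C(s,u)\big]du=\frac{\xi'(C(t,0))\,C(s,0)}{T'}-\Omega q'm(t)^{p-1}m(s).$$

This restores (3). The bounds on $C(t,0)$ in terms of $m$ also follow from (12).

All our comparisons use one observation. If a kernel $g$ is nonnegative up to time $\tau$ and vanishes at $(\tau,\sigma)$, then $Lg(\tau,\sigma)\le0$. A strict inequality in the opposite direction thus excludes a first contact with a barrier. Pairs with $\sigma\le0$ are handled by (12), so contacts need only be considered in a compact triangle. A barrier that is touched initially is raised by an arbitrarily small constant.

Constant barriers give $R\le1$ and $X\ge0$. For the second bound one uses $f(-u)\ge-\lambda u$ for small $u>0$.

Two more estimates will be needed. The first concerns the tail of $R$. Suppose that $M\le AR$, and that $M\le\alpha R$ with $\alpha<1$ at time differences larger than $\ell$. Put

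$$\phi(u)=\min(e^{\gamma u},\Lambda)-1,\qquad S=\sup_\tau\int R(\tau,\sigma)\,\phi(\tau-\sigma)\,d\sigma.$$

A bounded solution of $Lg=0$ on a past half-line satisfies $\sup|g|\le\frac{A}{1+A}\sup|g|$, and so vanishes. Hence $g=\int R\,Lg$ for bounded Lipschitz $g$.

Apply this to $g(\sigma)=1+\phi(\tau-\sigma)$. Since $1+\phi$ is submultiplicative, $Lg\ge bg$ with $b=1-\gamma-A(e^{\gamma\ell}-1)-\alpha S$. It follows that $(1+S)b\le1$.

Now $S$ is continuous in $\Lambda$ and vanishes at $\Lambda=1$. It cannot reach a value $S_0$ at which $(1+S_0)b>1$, and for small $\gamma$ the value $S_0=(1-\alpha)/2$ is of this kind. Letting $\Lambda\to\infty$ gives the first bound below. It also gives $Le^{-\gamma\tau}>0$, and hence the second:

$$\int R(\tau,\sigma)\,e^{\gamma(\tau-\sigma)}d\sigma\le1+S_0,\qquad R(\tau,\sigma)\le e^{-\gamma(\tau-\sigma)}. \tag{13}$$

The second estimate compares $R$ with $R_\eta$. Suppose that $X$ is bounded, $\eta\le2$, and $\int R(\tau',\rho)|\delta_\eta(\tau',\rho)|\,d\rho\le\zeta$ for $\sigma\le\tau'\le\tau$. Replacing $X$ by $\eta\psi$ in $M$ changes the equation for $R$ by $O(\zeta)$, and turns $\int M$ into $f(\eta)/\eta$.

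What remains is a closed Volterra equation on the triangle between $\sigma$ and $\tau$, and $R_\eta$ solves it. Gronwall's lemma yields

$$|R(\tau,\sigma)-R_\eta(\tau-\sigma)|\le K\zeta e^{K(\tau-\sigma)}. \tag{14}$$

Consequently, *the state is followed as soon as $X$ is bounded, (13) holds and $|\delta_y(\tau,\sigma)|\le Ke^{-\kappa\sigma}$ for $\tau\ge\sigma$.* Indeed, we use (14) for $\tau-\sigma$ below a small multiple of $\sigma$, and (13) beyond. Then $R$, $\psi$ and $X$ converge uniformly at an exponential rate. So do $m$ and $d\tau/dt$, and (8) and (12) give (4).

Let us prove (A). Here constants may depend on $p$ and $\lambda$. For $T\le T_1$,

$$\Theta_T'(y)=\frac{p\,y}{2(n+y)}\le\frac34,$$

so $y$ is a Lipschitz function of $T$. Let $\eta(\tau)\in[0,1]$ be the average of $y(T)$ over the reduced times $[\tau-1,\tau]$. While $x\le2$, both $|\eta'|$ and $|\eta-y(T)|$ are $O(h)$.

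Put $\delta(\tau,\sigma)=\eta(\tau)\psi-X$ for $\tau\ge\sigma$. We claim that

$$|\delta|<B=a\,(\psi+1/6),$$

provided $a$ is small and $h$ is much smaller than $a$. Assume this up to a first contact, and let $o(1)$ denote quantities that vanish uniformly with $a$ and $h$.

By (14), $R(\tau,\cdot)$ is close to $R_{\eta(\tau)}(\tau-\cdot)$ at bounded time differences. Both have unit mass, so their $L^1$ distance is $o(1)$. In particular $X$ is small at large time differences. Thus (13) holds with $\alpha=(1+\lambda)/2$ and with constants independent of $a$ and $h$.

It follows that the time dependence of $\eta$ adds only $O(h)$ to (11). It also follows from (12) that $\delta=O(h)$ for $\sigma\le0$.

Let $k_0$ be the kernel $k$ with the averages replaced by the values at $\eta\psi(\tau,\rho)$. Then $\int|k-k_0|\,d\rho=O(a)$. Since $\eta f''\le f'$,

$$k_0\ge f'(\eta\psi)\,[R(\sigma,\rho)-R(\tau,\rho)].$$

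The negative part of the right side has integral $o(1)$. For bounded $\tau-\sigma$ this holds because $R_\eta$ is decreasing. For large $\tau-\sigma$ that integral is at most $K\psi(\tau,\sigma)$.

An integration by parts gives

$$\int^\sigma k_0\,[\psi(\tau,\rho)+1/6]\,d\rho=\frac\lambda6+\int^\sigma f'(\eta\psi)\,R(\tau,\rho)\,[1-\psi(\sigma,\rho)]\,d\rho.$$

Comparing with (10), we obtain

$$LB-\int^\sigma|k|\,B\,d\rho=a\Big[\frac{1-\lambda}6+\mathbf 1_{\sigma=\tau}+o(1)\Big]. \tag{15}$$

The source in (11) satisfies

$$|\eta-\theta|\le(3/4+o(1))\,|\delta(\tau,\tau)|+O(h)\le(7/8+o(1))\,a+O(h).$$

So (15) dominates the source and the errors, and no contact occurs.

Finally, let $\sigma_1$ be a time after which $T$ and $\eta=y$ are constant. For $\sigma\ge\sigma_1$ repeat the argument with the barrier $Be^{-\kappa(\sigma-\sigma_1)}$. The $O(h)$ terms are now absent, and by (13) the weight changes the bracket in (15) by $O(\kappa)$. For small $\kappa$ we get the decay of $\delta_y$, which proves (A).

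For (B) the barriers are explicit. We have

$$\Theta_T(x)=\frac T{T_1}\Big(\frac{n+x}{n+1}\Big)^{p/2},\qquad \frac T{T_1}\le\sqrt\lambda\le\frac12.$$

On $[0,1/2]$ this gives $\Theta_T\le e^{-1/4}/2<0.39$ and $\Theta_T'\le3/8$.

Take $\eta=0.44$. We claim that $\delta_\eta>-0.06$, which implies $X<1/2$. For $\sigma\le0$ the claim follows from (12), because $y'\le1/4$.

Up to a first contact, $\theta<\eta$. In (10) we use $M\ge\lambda R$ and integrate by parts. In (7) we use $f(X)\le\lambda(e^X-1)$. The result is

$$L\delta_\eta\ge-\lambda\int^\sigma\big[e^{\eta\psi(\tau,\rho)+0.06}-1-\eta\psi(\tau,\rho)\big]R(\sigma,\rho)\,d\rho\ge-\frac{e^{1/2}-1.44}4>-0.053.$$

A contact would require $L\delta_\eta\le-0.06$, so the claim holds. Then $f'(X)<0.413$, and (13) applies.

Now take $\eta=y<0.39$, the root at the final temperature. Once $T$ is constant,

$$\int|k|\,d\rho\le0.413\,(1+0.39)<0.58,\qquad |y-\theta|\le0.375\,|\delta_y(\tau,\tau)|.$$

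The two coefficients add up to less than one, while $Le^{-\kappa\sigma}=e^{-\kappa\sigma}(1-O(\kappa))$ by (13). Hence $Ke^{-\kappa\sigma}$ is a barrier for $|\delta_y|$ when $\kappa$ is small and $K$ is large. This proves (B).

We turn to (C), where the difficulty is that the restoring force vanishes at the spinodal. From now on $\lambda$ is small and $c,K$ are absolute constants.

As long as $x\le8$, a constant barrier gives $X\le8$, because $f(8)<8$. Then $M\le\lambda e^8R$, and (13) holds with $\gamma=0.9$ and $S_0=19$. For $\eta\in[0,8]$ define

$$w_\eta(\tau)=\int_{-\infty}^\tau e^{-\gamma(\tau-\rho)}\,|\eta-\theta(\rho)|\,d\rho.$$

This function satisfies $w_\eta(\rho)\le e^{\gamma(\sigma-\rho)}w_\eta(\sigma)$ for $\rho\le\sigma$. For the barrier $B(\tau,\sigma)=3w_\eta(\sigma)$, the bound (13) therefore gives

$$LB-\int^\sigma|k|\,B\,d\rho=(3+O(\lambda))\,w_\eta(\sigma)+\tfrac32\big(|\eta-\theta|-\gamma w_\eta\big)\mathbf 1_{\sigma=\tau}.$$

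This dominates the source in (11), and by (12) $|\delta_\eta|\le\gamma w_\eta$ for $\sigma\le0$. Hence $|\delta_\eta(\tau,\sigma)|\le3w_\eta(\sigma)$. Inserting this in the diagonal part of (11), we find

$$x'=2(\theta-x)+E,\qquad|E(\tau)|\le K\lambda\,w_\eta(\tau)\quad\text{for every }\eta\in[0,8]. \tag{16}$$

Suppose that $T(t)\le T_{\max}$. Put $z=2-x$, $s=2-\theta$ and $w=w_2$. The function

$$\Theta_*(x)=\Theta_{T_{\max}}(x)=2\,[1+(x-2)/p]^{p/2}$$

is convex, with $\Theta_*(2)=2$ and $\Theta_*(0)\le2/e$. Thus $s\ge0.63\,z$ while $z\ge0$. Moreover $z'=2s-2z-E$ and $w'=s-0.9\,w$.

Initially $z=0.9\,w$. At a time when $z=w/10$ we would have

$$(z-w/10)'=1.9\,s-1.1\,z-E\ge(0.09-K\lambda)\,z>0.$$

So $z>w/10>0$ forever. This is the bound $m^2>n/p$.

To obtain the rates, write $g=\theta-x$ and

$$v(\tau)=\int_{-\infty}^\tau e^{-\gamma(\tau-\rho)}\,(|x'|+|g|)\,d\rho.$$

The choice $\eta=x(\tau)$ in (16) gives $w_\eta(\tau)\le v(\tau)/\gamma$. Hence, for any protocol and while $x\le8$,

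$$|x'-2g|\le K\lambda v,\qquad v'\le3|g|-0.8\,v,\qquad v(0)=0. \tag{17}$$

In particular $v$ is bounded by an absolute constant if $T(t)\le2T_{\max}$.

At constant $T$, $g$ is a convex function of $x$, namely $g(x)=[\Theta_*(x)-x]+(T/T_{\max}-1)\Theta_*(x)$. On $[0,8]$ we have $\Theta_*\asymp1$ and $\Theta_*(x)-x\asymp(x-2)^2$, uniformly in $p$.

For $T<T_{\max}$ it follows that $2-y\asymp\sqrt\varepsilon$. By convexity, $|g(x)|\ge c\sqrt\varepsilon\,|x-y|$ on $[0,2]$, and $g$ has the sign of $y-x$ there. By (17), the function $V=|x-y|+v/4$ satisfies

$$V'\le-|g|-v/6.$$

So $V$ decays at a rate at least $c\sqrt\varepsilon$. Then $w_y$ and $\delta_y$ decay exponentially, which completes the first part of (C). At $T=T_{\max}$ the same inequality gives $V'\le-cV^2$.

For the remaining bounds we consider a sudden jump. Put $U_\pm=x\pm\nu v$, where $\nu$ is a sufficiently large multiple of $\lambda$. Whenever $g\ge0$, (17) gives

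$$U_+'\le3g(x)-\nu v/2,\qquad U_-'\ge g(x)+\nu v/2. \tag{18}$$

Fix a small absolute constant $c_0$. For small $\varepsilon$ and $|U_+-2|\le c_0$, we have $|g'|\le1/6$ between $x$ and $U_+$. There (18) implies $U_+'\le3g(U_+)$.

Consequently $x\le U_+\le\bar U$ until $\bar U$ reaches $2+c_0$, where $\bar U'=3g(\bar U)$ and $\bar U(0)=2-c_0$. The condition $g\ge0$ holds at any contact, because $\bar U<y$ when $T\le T_{\max}$.

This scalar equation gives $y-x\ge c\sqrt\varepsilon\,e^{-K\sqrt\varepsilon\,\tau}$ below $T_{\max}$, and $y-x\ge c/(1+\tau)$ at $T_{\max}$. Above $T_{\max}$ it gives a passage time of at least $c/\sqrt\varepsilon$.

For $T_{\max}<T\le2T_{\max}$, the second inequality in (18) gives $U_-'\ge c\,[(U_--2)^2+\varepsilon]$. So $x$ reaches $8$ at a time $\tau_1\le K/\sqrt\varepsilon$. For larger $T$ it gives $U_-'\ge c$, and $\tau_1$ is again finite.

While $x\le8$ we have $d\tau/dt\asymp\Omega$. For $x\le2$ we also have $m^2-q\asymp(y-x)/p$. This proves the third part of (C).

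It remains to show that the system does not stop after $\tau_1$. Here $f'(X)$ grows without bound, and we need a different barrier. Put

$$D=1+X/n,\qquad d=1+x/n,\qquad \bar d(\sigma)=d(\max(\sigma,\tau_1)).$$

We have $\theta=\vartheta d^{p/2}$ with $\vartheta\ge\Theta_*(0)>1/3$. For $x\ge8$, also $\theta\ge2[1+(x-2)/3]^{3/2}\ge5x/4$. We claim that, for $\tau\ge\tau_1$ and $\sigma\le\tau$,

$$x'>\theta/5,\qquad D(\tau,\sigma)\le\bar d(\sigma)^{3/4}\,d(\tau)^{1/4}. \tag{19}$$

Assume (19) up to time $\tau$. Before $\tau_1$ we use the unit mass of $R$ and $d(\tau_1)^{n/2}\le e^4$. After $\tau_1$ we use $R\le1$ and $d\rho\le5\,dx/\theta$. For $j\ge5n/8$ and $\sigma\le\sigma'\le\tau$ this gives

$$\int^\sigma R(\sigma',\rho)\,\bar d(\rho)^j\,d\rho\le K\,\bar d(\sigma)^{j-n/2}. \tag{20}$$

Since $f(X)\le\lambda D^{n+1}$, the choice $j=3(n+1)/4$ yields

$$\int^\sigma f(X(\tau,\rho))\,R(\sigma,\rho)\,d\rho\le K\lambda\,\bar d(\sigma)^{3/4}\,d(\tau)^{(2n+1)/4}. \tag{21}$$

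The barrier for $X$ in (19) is nondecreasing in both times. So $L$ applied to it is at least its $\tau$-derivative, which is at least $(\vartheta/20)\,\bar d(\sigma)^{3/4}d(\tau)^{(2n+1)/4}$. This exceeds (21), and no contact occurs off the diagonal.

On the diagonal, put $u=D(\tau,\rho)/d(\tau)$. Using $n(1-u)u^{n/6}\le6$, we get

$$f'(X)(x-X)=\lambda\, n\, d^{n+1}u^n(1-u)\le6\lambda\,d^{n+1}\,[\bar d(\rho)/d]^{5n/8}.$$

By (20), $\int M(x-X)\,d\rho\le K\lambda\theta$. Together with (21), equation (7) now gives $x'=2(\theta-x)+O(\lambda\theta)$. This lies strictly between $\theta/5$ and $3\theta$, so (19) persists.

In the original time these bounds read $Td/5\le\dot d\le3Td$. The solution therefore exists for all $t$, and $m^2=1/d\le e^{-T(t-t_1)/5}$. Finally, (19) gives $C(t,s)\le[d(s)/d(t)]^{1/4}$ for $t\ge s\ge t_1$. This completes the proof of (C).

We have thus derived the relaxation inside a TAP state from the dynamical equations, without assuming its asymptotic form. For deep states the static spinodal is exactly the dynamical limit of stability: no temperature history below it dislodges the system, and every sudden jump above it erases the memory.

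The approach to the state also involves a time scale that is absent from the stationary analysis of [5]. By (13), the decay time of $C_T$ in a deep state stays below $K/\Omega$ up to $T_{\max}$. The time needed to reach the stationary regime diverges there as $\varepsilon^{-1/2}/\Omega$. The exponent $1/2$ is that of the melting of a mean-field ferromagnet [13], and long transients near the TAP spinodal have been seen numerically in Newtonian dynamics [14].

These results do not cover the whole phase diagram. The constants $h$ and $\lambda_0$ are small and have not been optimized. For Gibbs initial conditions, (B) and (C) require large $p$. Large jumps at small $p$ or near $T_d$ remain unproved, as does the interval $T_1<T<T_{\max}$ outside the deep regime.

Equation (11) isolates one obstacle. If $R(\tau,\rho)$ were known to be nonincreasing in $\tau$ out of equilibrium, then $k$ would be nonnegative for $\eta\le1$. Confinement would follow for all $p$, all $T'<T_d$ and all protocols below $T_1$. We have not been able to establish this monotonicity.
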